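\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bL}{\mathbf L}
\newcommand{\bO}{\mathbf\Omega}
\newcommand{\cU}{\mathcal U}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\par\nobreak\noindent}
\newcommand{\pf}{\par\medskip\noindent{\bf Proof}: }
\newcommand{\qed}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf On the rigidity of Calogero-Fran\c{c}oise Lax matrices and the poles of their $r$-matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{abstract}
\noindent
Non-degenerate Lax matrices $\sqrt{p_ip_j}\,A_{ij}(q_i,q_j)$, built from $n^2$ unrelated $C^1$ functions, are classified locally for $n\ge4$. Involution of three traces forces a single three-parameter normal form, which is Liouville-integrable. All completely integrable potentials $A(q_i-q_j)$ with non-trivial interaction are then determined, with no parity assumption and with singularities allowed to accumulate. The $r$-matrices are given by closed rational formulae. For symmetric Lax matrices their poles are shown to be unavoidable, except in the Camassa-Holm case.
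\end{abstract}

\section{Introduction}

Poisson commutation of the traces of a Lax matrix is generically equivalent to the existence of a classical $r$-matrix~\cite{BV}, which may depend on the dynamical variables. Peakon systems offer one of the simplest settings where both positions and momenta are expected to enter it.

The Camassa-Holm peakons~\cite{CH} were generalized by Calogero and Fran\c{c}oise~\cite{CF}, with Lax matrix
\begin{equation}\label{CF}
L_{ij}=\sqrt{p_ip_j}\,A(q_i-q_j),\qquad A(x)=\cosh\nu x+\frac{\rho}{\nu}\sinh\nu|x| .
\end{equation}
These flows are linearized on hyperelliptic Jacobians~\cite{BSS,RSS}. Ragnisco and Bruschi~\cite{RB} obtained their $r$-matrix up to the solution of a commutator equation.

Avan and Rollet~\cite{AR} asked which other potentials $A$ are integrable. They assumed a constant diagonal and a single even function $A$, with uniformly separated singularities and piecewise twice differentiable square. They found (\ref{CF}) and a pseudoperiodic extension. Parity turned out to be a real restriction: Avan, Frappat and Ragoucy~\cite{AFR1} showed that any multiple of $\sinh\nu x$ may be added to $A$ in (\ref{CF}). They also built a spectral parameter $r$-matrix and, later, a quadratic Poisson structure~\cite{AFR2}, while noting in~\cite{AFR1} that the dynamical $r$-matrix of~\cite{RB} had still not been written down. We know of no classification beyond that of~\cite{AR}.

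Here every entry of the Lax matrix carries its own unknown function. We assume no parity, no translation invariance, no permutation symmetry and no constant diagonal. Under a non-degeneracy condition, we prove that for $n\ge4$ every solution is locally equivalent to the matrix of~\cite{AFR1} or to its rational limit (Proposition~1). This fails for $n=3$. We then solve the global problem of~\cite{AR} for an arbitrary potential that is $C^1$ on a dense open set (Proposition~2). The list contains non-even pseudoperiodic potentials, and also even ones absent from~\cite{AR}. Finally we prove functional independence of the traces, give the $r$-matrices, and show that those of (\ref{CF}) must have poles in the momenta unless $\rho^2=\nu^2$ (Propositions~3 and~4).

The method is to solve first for the principal minors of the Lax matrix, and only afterwards for its entries. The last section discusses consequences and limits of the results.

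\section{The model}

With $\{p_i,q_j\}=\delta_{ij}$ and $\sqrt{p_ip_j}=\sqrt{p_i}\sqrt{p_j}$, consider the $n\times n$ matrix
\begin{equation}\label{Lax}
\bL=\sum_{i,j}\sqrt{p_ip_j}\,A_{ij}\,\mathbf e_{ij},\qquad A_{ii}=a_i(q_i),\quad A_{ij}=A_{ij}(q_i,q_j)\ \ (i\ne j).
\end{equation}
All functions are $C^1$ on a product of open intervals. The off-diagonal ones are complex, and the $a_i$ are real and nowhere zero. We call $\bL$ {\it non-degenerate} if no ratio $A_{ij}A_{ji}/a_ia_j$ with $i\neq j$ is constant on an open set, and no principal $3\times3$ minor of $(A_{ij})$ vanishes on an open set.

The problem is invariant under relabelling, under gauge transformations $A_{ij}\to d_i(q_i)A_{ij}/d_j(q_j)$, and under point transformations of each particle. Passing to the canonical variables $a_ip_i$ and $\int dq_i/a_i$, we may and do assume $a_i=1$.

We now describe the normal form. For complex $\nu,b_+,b_-$ put $\ch x=\cosh\nu x$ and $\sh x=\nu^{-1}\sinh\nu x$ (so $\sh x=x$ if $\nu=0$), and
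\begin{equation}\label{par}
\begin{gathered}
\psi_\pm=\ch+\,b_\pm\sh,\qquad \kappa=b_--b_+,\qquad m=2(b_+b_--\nu^2),\\
\eta=\kappa\ch+\tfrac m2\sh=b_-\psi_+-\psi_+' .
\end{gathered}
\end{equation}
Given complex shifts $t_i$, let $\xi_i=q_i-t_i$, $\xi_{ij}=\xi_i-\xi_j$ and
\begin{equation}\label{NF}
A^0_{ij}=\psi_+(\xi_{ij})\quad(i\le j),\qquad A^0_{ij}=\psi_-(\xi_{ij})\quad(i\ge j).
\end{equation}
The principal $2\times2$ minors are $\varphi(\xi_{ij})$, $i<j$, where $\varphi(x)=1-\psi_+(x)\psi_-(-x)=\sh(x)\,\eta(x)$ is the solution of
\begin{equation}\label{phi}
\varphi''=4\nu^2\varphi+m,\qquad \varphi(0)=0,\qquad\varphi'(0)=\kappa .
\end{equation}
More generally one has the product formula (compare~\cite{RSS})
\begin{equation}\label{det}
\det A^0=\kappa^{n-2}\,\sh(\xi_{12})\sh(\xi_{23})\cdots\sh(\xi_{n-1,n})\,\eta(\xi_{1n}).
\end{equation}
To see this, subtract $[\sh(\xi_{23})\,{\rm row}_1+\sh(\xi_{12})\,{\rm row}_3]/\sh(\xi_{13})$ from the second row. Only its diagonal entry survives, and equals $\kappa\sh(\xi_{12})\sh(\xi_{23})/\sh(\xi_{13})$. Induction on $n$ gives (\ref{det}).

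Any values of $\nu,m,\kappa$ arise from two pairs, $(b_+,b_-)$ and $(-b_-,-b_+)$. We mark the second with a tilde; $\tilde A^0$ is the transpose of $A^0$. If $\kappa\ne0$ and the two pairs differ, then
\begin{equation}\label{aff}
\log(\psi_+/\tilde\psi_+)\ \text{ is not affine,}
\end{equation}
since its second derivative at $0$ is $\kappa(b_++b_-)\neq0$.

\subsection{Necessary conditions}

Our local arguments freely replace an open set by a smaller non-empty one. As the initial set is arbitrary, their conclusions hold near each point of a dense open set.

The traces $H_k=\Tr\bL^k$ are related by Newton's formulae to the sums of principal minors
\[
E_k=\sum_{|I|=k}\det(A_{ij})_{i,j\in I}\,\prod_{i\in I}p_i .
\]
Suppose that $H_1,H_2,H_3$ commute, or equivalently that $E_1,E_2,E_3$ do. With $\tau_{ijk}=A_{ij}A_{jk}A_{ki}$, the minors of order two and three are
\[
f_{ij}=1-A_{ij}A_{ji},\qquad g_{ijk}=f_{ij}+f_{jk}+f_{ki}-2+\tau_{ijk}+\tau_{kji}.
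\]
Commutation with $E_1=\sum p_i$ makes them translation invariant. Writing $\partial_i=\partial/\partial q_i$, the coefficient of $p_i^2p_jp_k$ in $\{E_2,E_3\}$ gives
\begin{equation}\label{3B}
f_{ij}\,\partial_jg_{ijk}+f_{ik}\,\partial_kg_{ijk}=g_{ijk}\,(\partial_jf_{ij}+\partial_kf_{ik}).
\end{equation}
Only these three-particle conditions will be used.

\medskip\noindent{\bf The minors of three particles.}
Put $x=q_2-q_3$, $y=q_3-q_1$, $z=q_1-q_2$, and $u(x)=f_{23}$, $v(y)=f_{31}$, $w(z)=f_{12}$, $g=g_{123}$. Then (\ref{3B}) consists of
\begin{equation}\label{sys}
w\,\partial_2g+v\,\partial_3g=g\,(v'-w')
\end{equation}
and its two cyclic images.

\head{Lemma 1}
Let $u,v,w,g$ be any translation invariant $C^1$ solution of these three equations, with $g\ne0$ and with $u,v$ constant on no interval. On a smaller open set one of the following holds.
\begin{itemize}
\item[(a)] After a cyclic relabelling and complex shifts of the $q_i$,
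\[
u=\varphi(x),\quad w=\varphi(z),\quad v=\varphi(x+z),\quad g=c\,h,\quad h=\sh(x)\sh(z)\,\eta(x+z),
\]
for constants $\nu$, $(m,\kappa)\ne(0,0)$ and $c\ne0$.
\item[(b)] $u'=v'=w'$ is a non-zero constant, and $g$ is constant.
\item[(c)] $w=0$, and $u'/u=-v'/v$ is constant.
\end{itemize}

\pf We may assume that $u,v,w$ are pairwise distinct and $uv\ne0$. The sum of the three equations, together with $\sum\partial_ig=0$, gives $u\partial_1g+v\partial_2g+w\partial_3g=0$. Hence $dg=c\,\omega$ for a continuous function $c$, where
\[
\omega=(v-w)\,dq_1+(w-u)\,dq_2+(u-v)\,dq_3=-(u\,dx+v\,dy+w\,dz).
\]
Let $U=u(v+w-u)$, with cyclic images $V,W$. We have $V-W=-(v-w)(v+w-u)$, so $U=V=W$ would force $u=v=w=0$. Equation (\ref{sys}) becomes
\begin{equation}\label{cVW}
c\,(V-W)=g\,(v'-w').
\end{equation}
There is therefore a continuous function $\kappa$ with
\begin{equation}\label{S}
u'+\kappa=cU/g,\qquad v'+\kappa=cV/g,\qquad w'+\kappa=cW/g .
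\end{equation}

{\it Regularity.} By (\ref{S}), $u'(V-W)+v'(W-U)+w'(U-V)=0$. If one of these coefficients vanishes on an open set, one of $u,v,w$ is the sum of the other two, and all three are affine. Otherwise solve for $u'(x)$ and average over $y$ against a test function, taking $z$ as integration variable in the term containing $w'$. The result is $C^1$ in $x$. The same applies to $v'$ and $w'$. So $u,v,w$ are $C^2$, the functions $c,\kappa$ are $C^1$, and $g$ is $C^2$.

{\it The functions $c$ and $\kappa$ are constant.} By (\ref{cVW}), $\partial_1U=u(w'-v')=U\,\partial_1g/g$. Applying $\partial_1$ to the first equation (\ref{S}) thus gives $g\,\partial_1\kappa=U\partial_1c$. Adding the cyclic images, we get
\[
U\partial_1c+V\partial_2c+W\partial_3c=0 .
\]
Both $\omega$ and $c\,\omega$ are closed, so $dc$ is proportional to $\omega$. Since
\[
U(v-w)+V(w-u)+W(u-v)=2(u-v)(v-w)(w-u)\ne0,
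\]
we conclude that $dc=0$, and then $d\kappa=0$. If $c=0$ we are in case (b). Otherwise put $h=g/c$. Then $h(u'+\kappa)=U$, and applying $\partial_1$ gives
\begin{equation}\label{kap}
(v-w)(u'+\kappa)=u\,(w'-v').
\end{equation}

{\it Constant $w$.} If $w=0$, then (\ref{S}) gives $\kappa=0$ and case (c). If $w$ is a non-zero constant, then $\kappa h=W$, and applying $\partial_2$ gives $w(u'+\kappa)=\kappa(2w-u)$. Hence $wU=(2w-u)W$. This reads $2w(u-w)(v-w)=0$, which is impossible. From now on $w$ is constant on no interval.

{\it A linear differential equation.} Let $s=u+v+w$ and $\Lambda=-(U+V+W)$. Define functions $K,m$ by
\begin{equation}\label{Km}
\Lambda=Kh^2-4\kappa h,\qquad 2uvw=mh^2+\kappa sh .
\end{equation}
Applying $\partial_2$ to $h(u'+\kappa)=U$ gives $hu''=(v-u)u'-uw'-\kappa(w-u)$. Insert (\ref{S}) in this expression and in $u'^2$. Using $(v-u)U-uW=u(\Lambda+2vw)$ and $U^2=u^2(\Lambda+4vw)$, one finds that $f=u$ obeys
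\begin{equation}\label{ode}
f''=Kf+m,\qquad f'^2=Kf^2+2mf+\kappa^2 .
\end{equation}
By symmetry so do $v$ and $w$. These two equations express $K,m$ through $x$ alone, and equally through $y$ alone. So $K=4\nu^2$ and $m$ are constants, and $(m,\kappa)\ne(0,0)$ by (\ref{Km}). The functions $u,v,w,h$ therefore extend to entire functions, and our identities extend with them.

{\it The shifts.} Suppose $m^2\ne K\kappa^2$. For $K\neq0$ the solutions of (\ref{ode}) are $-m/K+\alpha e^{2\nu x}+\beta e^{-2\nu x}$ with $4K^2\alpha\beta=m^2-K\kappa^2$. For $K=0$ they are quadratic polynomials with prescribed leading coefficient and discriminant. In both cases they are translates of $\varphi$.

We call the case $m^2=K\kappa^2$ {\it exceptional}. There $\kappa\ne0$, and each of $u,v,w$ obeys
\begin{equation}\label{exc}
f'=\pm(\kappa+bf),\qquad b=m/\kappa .
\end{equation}
The sign $+$ characterizes the translates of $\varphi$. Two of the three signs agree; say those of $v,w$ equal $\varepsilon$. Then (\ref{kap}) gives $u'=-\kappa-\varepsilon bu$, so $u$ has the sign $-$ and $\varepsilon b=b$. If $\varepsilon=-1$, then $b=0$ and $U=V=W=0$, which is excluded. Hence exactly two signs are $+$.

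In all cases we can thus arrange $u=\varphi(x)$ and $w=\varphi(z)$. On the line $x=0$ we have $h=0$, by (\ref{S}) if $\kappa\ne0$ and by (\ref{Km}) if $\kappa=0$. So $v-w=\partial_1h$ vanishes on that line, which gives $v=\varphi(x+z)$. Finally, $\sh(x)\sh(z)\eta(x+z)$ has differential $\omega$ and vanishes at $x=0$, so it equals $h$.\qed

Equation (\ref{kap}) attaches a constant to each ordered triple of type (a). This constant is cyclically invariant and changes sign under a transposition. Once $\varphi$ is chosen, we call the ordering $(i,j,k)$ {\it adapted} if its constant is $\varphi'(0)$ and if $f_{ij},f_{jk}$ are translates of $\varphi$ as functions of $q_i-q_j$ and $q_j-q_k$. The proof shows that (a) then holds for any shifts bringing these two functions to $\varphi$. Outside the exceptional case, the condition on the constant suffices.

\medskip\noindent{\bf From the minors to the entries.}
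We now use the fact that $u,v,w,g$ come from a matrix (\ref{Lax}).

\head{Lemma 2}
In case (a), $c=\kappa\ne0$, and $\tau_{123}$ is that of $A^0$ or that of $\tilde A^0$. In case (b), $\tau_{123}^2=-(1-u)(1-v)(1-w)$.

\pf The sum and product of $\tau_{123}$ and $\tau_{321}$ are the entire functions $\Sigma=g+2-s$ and $P=(1-u)(1-v)(1-w)$ of $(x,z)$. Let $\Delta=\Sigma^2-4P$. We claim that {\it either $\Delta/P$ is constant, or $M^2\Delta$ depends on only one of $x,y,z$ for some non-zero meromorphic function $M$ on $\mathbb C^2$.}

Suppose $\Delta/P$ is not constant. Then $\Theta=\log(\tau_{123}/\tau_{321})$ is locally analytic, translation invariant and non-constant, say $\partial_1\Theta\not\equiv0$. From $d\Theta=(2\,d\Sigma-\Sigma\,dP/P)/\sqrt\Delta$, each derivative of $\Theta$ has the form $M\sqrt\Delta$. Moreover $\Theta$ is a sum of functions of two positions each, so $\partial_3\partial_2\partial_1\Theta=0$. Thus one of $\partial_1\Theta$, $\partial_2\partial_1\Theta$ is non-zero and is annihilated by some $\partial_i$. Squaring it proves the claim.

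In case (a), the identity $(2-s)^2-4P=\Lambda+4uvw$ and (\ref{Km}) give
\[
\Delta=h\,\big[(c^2+K+2m)\,h+2(\kappa-c)(s-2)\big].
\]
Suppose $c\ne\kappa$. Then $\Delta$ vanishes to order exactly one along each of the lines $x=0$ and $z=0$, whereas $P$ has order zero along both. So $\Delta/P$ is not constant, and every $M^2\Delta$ has odd order along both lines. A function of only one of $x,y,z$ cannot have this property. Hence $c=\kappa$. By (\ref{det}), $\Sigma$ and $P$ are then those of $A^0$, and transposition exchanges the two roots.

In case (b), $\Sigma$ is constant and $\Delta$ is a cubic polynomial with leading part proportional to $xyz$. It is square-free, and its zero set is not a union of parallel lines. The second alternative is again excluded. So $\Sigma^2/P$ is constant, which forces $\Sigma=0$.\qed

\noindent{\bf Assembling $n$ particles.}
Let $\bL$ be non-degenerate and $n\ge4$. We may assume all $A_{ij}\ne0$. Case (c) does not occur. Case (b) obeys (\ref{ode}) with $K=m=0$. A non-constant solution of (\ref{ode}) determines $K,m,\kappa^2$, so these are common to all triples, and $\kappa^2\neq0$. Fix a square root $\kappa$, and with it $\varphi$.

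Suppose that $\{1,2,3\}$ is of type (b). Then all $f_{ij}$ are affine, and $\tau_{ijk}$ is a polynomial for each triple of type (a). Square the identity
\[
\tau_{123}\,\tau_{134}\,\tau_{142}\,\tau_{243}=\prod_{i<j\le4}(1-f_{ij})
\]
and count the multiplicity of each linear factor $1-f_{ij}$. By Lemma~2, each pair lies in an even number of triples of type (b) within $\{1,2,3,4\}$. So all four triples are of type (b). The non-zero numbers $\partial_1f_{12}$, $\partial_1f_{13}$, $\partial_1f_{14}$ are then pairwise opposite, which is absurd. Hence every triple is of type (a) and has an adapted ordering.

We can choose a particle, labelled $1$, that comes first in an adapted ordering of every triple containing it. Outside the exceptional case any particle will do. In the exceptional case, write $i\to j$ if $f_{ij}$, as a function of $q_i-q_j$, has the sign $+$ in (\ref{exc}). Exactly one of $i\to j$, $j\to i$ holds. By (a) this relation is transitive, and we take its first element.

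Choose the shifts so that $f_{1j}=\varphi(\xi_{1j})$ for all $j\neq1$. Write $1\prec j$, and $j\prec k$ if $(1,j,k)$ is adapted. In the latter case $f_{jk}=\varphi(\xi_{jk})$, because the differences of our shifts agree with those in (a) up to periods of $\varphi$. Define $A^0$ and $\tilde A^0$ by (\ref{NF}), with $\prec$ in place of $<$, and put $R_{ij}=A_{ij}/A^0_{ij}$. Then $R_{ij}R_{ji}=1$. By Lemma~2, for each pair $j,k$ either
\begin{equation}\label{R}
R_{1j}R_{jk}R_{k1}=1,
\end{equation}
or the same holds with $\tilde A^0$ in place of $A^0$.

Equation (\ref{R}) makes $R_{1j}$ and $R_{1k}$ products of functions of one position. By (\ref{aff}), if $A^0\ne\tilde A^0$ this cannot happen for both choices at the same index. So one choice works for all pairs, and we call it $A^0$. Freezing $q_1$ in (\ref{R}) gives $R_{jk}=d_j(q_j)/d_k(q_k)$. Then $R_{j1}/d_j$ is independent of $j$, hence a function of $q_1$ alone. Thus $A$ is gauge equivalent to $A^0$.

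It remains to show that $\prec$ has no cycle of length three. For such a cycle we would have $u=\varphi(x)$, $v=\varphi(y)$, $w=\varphi(z)$ in shifted variables. The corresponding block of $A^0$ has rank one at the origin, so $g$ vanishes there to order at least two. The right side of (\ref{cVW}) then vanishes to order at least three. Its left side starts with $2c\kappa^2x(y-z)$, where $c\ne0$, a contradiction. So $\prec$ is a total order.

This establishes the necessity part of the following statement. The rest is proved in Section~\ref{rmat}.

\head{Proposition 1}
Let $n\ge4$ and let (\ref{Lax}) be non-degenerate. Then $H_1,H_2,H_3$ commute if and only if, near each point of a dense open set, $(A_{ij})$ is brought to the form (\ref{NF}) with $b_+\ne b_-$ by point transformations, a gauge transformation and a relabelling. In that case $H_1,\dots,H_n$ commute and are functionally independent.

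\head{Remark 1}
The bound $n\ge4$ is sharp. For $n=3$, take $a_i=1$ and $A_{ij}=-A_{ji}=\sqrt{q_i-q_j}$ for $ij=12,23,31$. Then $E_3=p_1p_2p_3$, and case (b) is realized.

\medskip\noindent{\bf A single potential on the whole line.}
We return to the setting of~\cite{AR}: $A_{ij}=A(q_i-q_j)$ for $i\ne j$, with complex constants $a_i$ on the diagonal. We assume only that $A$ is $C^1$ on a dense open set $\cU=-\cU\subset\mathbb R\setminus\{0\}$, and that the derivative of $A(x)A(-x)$ is not identically zero there. Configurations are understood to have all their differences in $\cU$.

Suppose that for $n=3$ the traces commute and are independent on a dense set. Then $\{H_1,H_2\}=0$ forces the $a_i$ to have a common value $a$. Independence implies that $a\ne0$ and that $g$ vanishes on no open set. We normalize $a=1$ and put $f(x)=1-A(x)A(-x)$.

{\it Non-degeneracy.} Let $\mathcal N\subset\cU$ be the non-empty open set where $f'\ne0$. If $f'/f$ were constant on an interval of $\mathcal N$, taking $x,y$ in that interval would contradict all three cases of Lemma~1. So (c) never occurs for $x,y\in\mathcal N$, and $x+y\in\mathcal N$ for a dense set of such pairs. The closure of $\mathcal N=-\mathcal N$ is then a subgroup with non-empty interior, hence all of $\mathbb R$.

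The $4\times4$ matrix built from $A$ is therefore non-degenerate and obeys the three-particle conditions. The preceding analysis applies to it. Passing to a smaller dense open $\cU$, we may assume that $f\ne1$ and that $f$ is locally a non-constant solution of (\ref{ode}). The constants $K,m,\kappa^2$ are global, since any two intervals contain two differences of a common triple. Fix $\kappa$ again.

We shall use the following fact.

\smallskip\noindent
$(*)$ {\it Let $\phi$ be a locally constant map from $\cU$ to an abelian group, with $\phi(x+y)=\phi(x)+\phi(y)$ whenever $x,y,x+y\in\cU$. Then $\phi=0$.}

\smallskip\noindent
Indeed, local constancy at one point gives $\phi(y)=0$ for small $y$. By Baire's theorem, the points whose non-zero rational multiples all lie in $\cU$ are dense. At such a point, $\phi(x)=j\,\phi(x/j)=0$ for large $j$.

{\it The period.} Let $\epsilon(q_1,q_2,q_3)\,\kappa$ be the constant attached to a triple by (\ref{kap}). The sign $\epsilon$ is antisymmetric and translation invariant. By analyticity it is defined and locally constant on all configurations. In the normal form it equals $+1$ on increasing triples of labels, whence
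\[
\epsilon(q_1,q_2,q_3)=\epsilon(q_0,q_1,q_2)+\epsilon(q_0,q_2,q_3)+\epsilon(q_0,q_3,q_1).
\]
We average this cocycle over $q_0$, a standard device in the theory of circular orders and rotation numbers (see~\cite{Gh}). Identify bounded real functions that agree on a dense open set. They carry a positive translation invariant linear form $\mathfrak m$ with $\mathfrak m(1)=1$. This follows from the Markov-Kakutani theorem, by which commuting continuous affine maps of a non-empty compact convex set have a common fixed point, applied to the positive normalized forms.

Set $\beta(q_1-q_2)=\mathfrak m(\epsilon(\cdot,q_1,q_2))$. Then $\beta$ is odd, $|\beta|\le1$, and
\begin{equation}\label{cob}
\epsilon(x+y,y,0)=\beta(x)+\beta(y)-\beta(x+y).
\end{equation}
The left side is locally constant. So the increments of $\beta$ at $x$, $y$ and $x+y$ are one bounded, locally additive function, which must be linear. Hence $\sigma(x)=\beta(x)+2\alpha x$ is locally constant on $\cU$ for some real $\alpha$, and it also obeys (\ref{cob}).

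Applying $(*)$ to $\sigma+1$ modulo $2$ gives $\sigma(x)=2n_x+1$ with $n_x\in\mathbb Z$. The bound on $\beta$ reads $n_x\le\alpha x\le n_x+1$. If $\alpha=0$, then $\sigma=\pm1$, and $\sigma(x)=\sigma(y)$ implies $\sigma(x+y)=\sigma(x)$. So $\sigma$ is constant on the positive rational multiples of a generic point, and $\sigma=\pm\sgn$. After changing the sign of $\kappa$ if necessary, we obtain
\begin{equation}\label{two}
\text{(i)}\quad\sigma=\sgn,\qquad\text{or}\qquad\text{(ii)}\quad n_x=\lfloor x/\ell\rfloor\ \text{ with }\ell=1/\alpha>0 .
\end{equation}

{\it The function $f$.} In the exceptional case, the sign in (\ref{exc}) also obeys (\ref{cob}), since exactly two signs are $+$ when $\epsilon=1$. By $(*)$ this sign equals $\sigma$, so we are in case (i). For $x>0$ write $f(x)=\varphi(x-t(x))$, with $t$ locally constant modulo the periods of $\varphi$. By Lemma~1 the odd extension of $t$ is additive. Hence $t=0$ and $f(x)=\varphi(|x|)$.

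Otherwise $f(x)=\varphi(x-t(x))$ on all of $\cU$. Since $\varphi(-x)$ solves (\ref{ode}), there is $\theta$ with $\varphi(\theta-x)=\varphi(x)$. Evenness of $f$ gives $t(x)+t(-x)=-\theta$. Apply Lemma~1 to the triple $(x+y,y,0)$ if $\epsilon=1$, and to its reverse if $\epsilon=-1$. This gives
\[
t(x+y)-t(x)-t(y)=\tfrac12(1-\epsilon)\,\theta=(n_{x+y}-n_x-n_y)\,\theta .
\]
By $(*)$, $f(x)=\varphi(x-n_x\theta)$, which in case (i) is again $\varphi(|x|)$. As $\varphi'(\theta)=-\kappa$, the number $\theta$ is not a period, so $\sh\theta\ne0$. Therefore $\eta(\theta)=0$, which by (\ref{par}) means
\begin{equation}\label{zeta}
\psi_+(x+\theta)=\zeta\,\psi_-(x),\qquad\zeta=\psi_+(\theta)\ne0 .
\end{equation}

{\it The function $A$.} In the two cases (\ref{two}) define respectively
\begin{equation}\label{A0}
A^0(x)=\psi_{\sgn x}(x),\qquad\qquad A^0(x)=\zeta^{\,n_x}\,\psi_+(x-n_x\theta).
\end{equation}
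In case (i), label the particles by decreasing $q_i$ and take $t_i=0$. In case (ii), write $q_i=\ell k_i+r_i$ with $k_i\in\mathbb Z$ and $0\le r_i<\ell$, label by decreasing $r_i$, and take $t_i=k_i\theta$. Then $A^0(q_i-q_j)$ is the matrix (\ref{NF}), up to the gauge factor $\zeta^{k_i-k_j}$ in case (ii), where (\ref{zeta}) is used.

The ordering $(1,2,3)$ is adapted, with these shifts. So $R=A/A^0$ obeys $R(x)R(-x)=1$, and Lemma~2 gives $R(x)R(y)=R(x+y)$ near a generic triple, for one of the two choices $A^0,\tilde A^0$. This makes $\log R$ affine near $x$ and $y$. Any two intervals contain differences of a common triple, so by (\ref{aff}) one choice works throughout. Then $R'/R$ is a constant $\mu$, and $(*)$ applied to $R(x)e^{-\mu x}$ gives $R(x)=e^{\mu x}$.

Conversely, the labellings just described reduce (\ref{A0}) to (\ref{NF}) for every $n$. Together with Proposition~3 below, this yields:

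\head{Proposition 2}
Let $A$ be $C^1$ on a dense open subset of $\mathbb R$, with $A(x)A(-x)$ not everywhere locally constant. For $n=3$, the traces $H_1,H_2,H_3$ commute and are independent on a dense set if and only if all $a_i$ equal some $a\ne0$ and, on a dense open set, either
\[
A(x)=a\,e^{\mu x}\,\big(\ch x+\lambda\sh x+\rho\sh|x|\big),\qquad\rho\ne0,
\]
or
\[
A(x)=a\,e^{\mu x}\,\psi(\theta)^{\lfloor x/\ell\rfloor}\;\psi\big(x-\lfloor x/\ell\rfloor\,\theta\big),\qquad\psi=\ch+\,b\sh,
\]
with $\psi(\theta)\ne0$ and $\psi'(\theta)\ne b\,\psi(\theta)$. Here $\ell>0$, the other parameters are complex, and $\nu=0$ is allowed. For these potentials $H_1,\dots,H_n$ commute and are independent for every $n$.

\subsection{The $r$-matrix}\label{rmat}

Let $\bL$ be in the normal form (\ref{NF}), with $b_\pm=\lambda\pm\rho$ and $\rho\ne0$. We look for $\mathbf r_{12}$ such that
\begin{equation}\label{rdef}
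\{\bL_1,\bL_2\}=\delta(\mathbf r),\qquad\delta(\mathbf r)\equiv[\mathbf r_{12},\bL_1]-[\mathbf r_{21},\bL_2],
\end{equation}
where $\bL_1=\bL\otimes\mathbf 1$ and $\bL_2=\mathbf 1\otimes\bL$. Put
\[
\sigma_{ij}=\sgn(j-i),\qquad T_{ij}=\sqrt{p_ip_j}\,\ch\xi_{ij},\qquad\Omega_{ij}=\sqrt{p_ip_j}\,\sh\xi_{ij},
\]
so that $L_{ij}=L_{ij}(\lambda)=T_{ij}+(\lambda+\rho\sigma_{ij})\Omega_{ij}$. We also need
\begin{gather*}
\Pi=\sum\mathbf e_{ij}\otimes\mathbf e_{ji},\qquad\Pi^t=\sum\mathbf e_{ij}\otimes\mathbf e_{ij},\qquad
\mathbf r^0=\frac\rho2\sum\sigma_{ij}\,\mathbf e_{ij}\otimes(\mathbf e_{ij}+\mathbf e_{ji}),\\
\gamma=\nu^2-\lambda^2-\rho^2,\qquad\mathbf N=2\lambda\mathbf T+(\nu^2+\lambda^2-\rho^2)\,\bO .
\end{gather*}
The next lemma is a form of the Poisson algebra of~\cite{AFR1}. We include a proof that also covers $\nu=0$.

\head{Lemma 3}
\[
\{\bL_1,\bL_2\}=\delta(\mathbf r^0)+\tfrac12[\mathbf N_1,\Pi]+\tfrac\gamma2[\bO_1,\Pi^t].
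\]

\pf We have $\{\sqrt p\,F(q),\sqrt p\,G(q)\}=\frac12(FG'-F'G)$. This Wronskian is constant when $F,G$ are combinations of $\ch$ and $\sh$. Hence the term in $\delta_{ik}$ of $2\{L_{ij}(\lambda),L_{kl}(\lambda')\}$ is $(B'-B)T_{jl}+(\nu^2-BB')\Omega_{jl}$, with $B=\lambda+\rho\sigma_{ij}$ and $B'=\lambda'+\rho\sigma_{il}$. For $j\ne l$ one has $\sigma_{ij}\sigma_{il}+\sigma_{jl}(\sigma_{il}-\sigma_{ij})=1$, while $\Omega_{jj}=0$. So this term equals
\[
\rho\sigma_{il}L_{jl}(-\lambda)-\rho\sigma_{ij}L_{jl}(\lambda')+(\lambda'-\lambda)T_{jl}+(\nu^2-\lambda\lambda'-\rho^2)\Omega_{jl}.
\]
The other three terms follow from $L_{ij}(\lambda)=L_{ji}(-\lambda)$. Altogether,
\begin{align*}
2\{L_{ij},L_{kl}\}={}&\delta_{ik}\big(\rho\sigma_{il}L_{lj}-\rho\sigma_{ij}L_{jl}+\gamma\Omega_{jl}\big)
+\delta_{jl}\big(\rho\sigma_{jk}L_{ik}-\rho\sigma_{ji}L_{ki}+\gamma\Omega_{ik}\big)\\
&+\delta_{il}\big(\rho(\sigma_{ik}-\sigma_{ij})L_{kj}-N_{kj}\big)
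+\delta_{jk}\big(\rho(\sigma_{jl}-\sigma_{ji})L_{il}+N_{il}\big),
\end{align*}
which is the assertion in components.\qed

As in the general argument of~\cite{BV}, one must now invert the commutator with $\bL$. This can be done without diagonalizing. Let $\chi(z)=\det(z-\bL)=\sum\chi_kz^k$. Its coefficients $\chi_{n-k}=(-1)^kE_k$ are explicit by (\ref{det}). For any matrix $\mathbf M$ put
\begin{equation}\label{inv}
\mathcal S(\mathbf M)=\chi'(\bL)^{-1}\sum_{j,k\ge0}(j+1)\,\chi_{j+k+2}\,\bL^j\mathbf M\bL^k,\qquad
\mathbf M^\circ=\mathbf M-[\bL,\mathcal S(\mathbf M)].
\end{equation}

\head{Proposition 3}
The traces $H_1,\dots,H_n$ are functionally independent and in involution. Wherever the spectrum of $\bL$ is simple, (\ref{rdef}) is solved by
\begin{align}
\mathbf r&=\mathbf r^0+\tfrac\gamma2\,[\Pi+\Pi^t,\mathcal S(\bO)_1]&&(\lambda=0),\label{r0}\\
\mathbf r&=\mathbf r^0-\tfrac{\gamma}{4\lambda}\,\Pi^t+\tfrac12[\Pi,\mathcal S(\mathbf N)_1]
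+\tfrac12\sum_{i,j}\mathcal S(\mathbf e_{ij})\otimes\mathbf N^\circ\mathbf e_{ji}&&(\lambda\ne0).\label{r1}
\end{align}

\pf By (\ref{det}), all principal minors of $A^0$ are non-zero for generic $q$. The lexicographically leading monomial of $E_k$ is then $p_1\cdots p_k$. So the $E_k$ are algebraically independent polynomials in $p$, and their Jacobian is not identically zero. In particular the spectrum is generically simple.

Work in an eigenbasis, with eigenvalues $z_\alpha$. The sum in (\ref{inv}) multiplies $M_{\alpha\beta}$ by the divided difference $\chi[z_\alpha,z_\alpha,z_\beta]$, which equals $\chi'(z_\alpha)/(z_\alpha-z_\beta)$ for $\alpha\ne\beta$. Thus $\mathbf M^\circ$ is the diagonal part of $\mathbf M$ in this basis.

Since $\Pi$ commutes with $\bL_1+\bL_2$, we have $\delta([\Pi,\mathbf X_1])=[[\bL,\mathbf X]_1,\Pi]$ for any $\mathbf X$. If $\bL$ and $\mathbf X$ are symmetric, the same holds with $\Pi^t$, which then commutes with $\bL_1-\bL_2$ and $\mathbf X_1-\mathbf X_2$. For $\lambda=0$ the eigenbasis can be taken complex orthonormal. As $\bO$ is antisymmetric, $\bO^\circ=0$ and $\mathcal S(\bO)$ is symmetric. Lemma~3 now gives (\ref{r0}).

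For $\lambda\ne0$, the relation $\bL-\bL^t=2\lambda\bO$ gives $\delta(\Pi^t)=-2\lambda[\bO_1,\Pi^t]$. The image under $\delta$ of the last sum in (\ref{r1}) is
\[
(\mathbf N_1^\circ-\mathbf N_2^\circ)\Big(\Pi-\sum_\alpha\mathbf P_\alpha\otimes\mathbf P_\alpha\Big)=[\mathbf N_1^\circ,\Pi],
\]
where $\mathbf P_\alpha$ are the spectral projectors. Adding the contributions gives (\ref{r1}). Involution follows on a dense set, and everywhere by continuity.\qed

\head{Remark 2}
For the matrix (\ref{CF}), the commutator equation of~\cite{RB,AR} reads $[\mathbf S,\bL]=\frac\gamma2\bO$. It is solved by the symmetric matrix $\mathbf S=-\frac\gamma2\mathcal S(\bO)$.

\medskip
When $\lambda=0$ and $\rho^2=\nu^2$, formula (\ref{r0}) reduces to the constant Camassa-Holm $r$-matrix of~\cite{RB}. In all other symmetric cases, no choice of $\mathbf r$ removes the poles.

\head{Proposition 4}
Let $\lambda=0$, $\rho\neq0$ and $\rho^2\ne\nu^2$. At a point where $\bL$ is real and invertible, (\ref{rdef}) has a solution if and only if the spectrum is simple. For $n\ge3$ and generic $q$, it has no solution polynomial in the $\sqrt{p_i}$, and in particular none independent of the momenta.

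\pf Let $\mathbf u,\mathbf v$ have components $\sqrt{p_i}\ch\xi_i$ and $\sqrt{p_i}\sh\xi_i$. Then $\mathbf T=\mathbf{uu}^t-\nu^2\mathbf{vv}^t$ and $\bO=\mathbf{vu}^t-\mathbf{uv}^t$. The matrix $\bL-\mathbf T-\rho\bO$ is strictly triangular. So an eigenvector of $\bL$ with non-zero eigenvalue cannot be annihilated by both $\mathbf u^t$ and $\mathbf v^t$. It follows that $\mathbf x^t\bO\mathbf y\ne0$ for any independent eigenvectors $\mathbf x,\mathbf y$ with the same non-zero eigenvalue.

Take the trace of (\ref{rdef}) against $\mathbf{xx}^t\otimes\mathbf{yy}^t$. Both factors commute with $\bL$, so the right side gives $0$. By Lemma~3 the left side gives $2\gamma\,(\mathbf x^t\mathbf y)(\mathbf x^t\bO\mathbf y)$. There is thus no solution if we can choose $\mathbf x^t\mathbf y\ne0$. For a real symmetric matrix with a multiple eigenvalue we always can. With Proposition~3, this proves the first assertion.

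A polynomial solution would remain valid for all complex momenta. Take $p_j=0$ for $j>3$, and $1/p_i=1-A_{ij}A_{ik}/A_{jk}$ for $\{i,j,k\}=\{1,2,3\}$. The three right sides are generically non-zero, because their expansions start with $-2\rho\xi_{12}$, $\gamma\xi_{12}\xi_{23}$ and $-2\rho\xi_{23}$. The upper $3\times3$ block of $\bL-\mathbf 1$ then has rank one. Its kernel is a plane in $\mathbb C^3$, on which $\mathbf x^t\mathbf y$ cannot vanish identically. The obstruction above applies.\qed

\section{Remarks and perspectives}

1. Lemma~1 does not involve a Lax matrix. Suppose that $\sum_{i<j}f_{ij}(q_i-q_j)\,p_ip_j$ commutes with a translation invariant $\sum_{i<j<k}g_{ijk}(q_i,q_j,q_k)\,p_ip_jp_k$, with $C^1$ coefficients. If no $f_{ij}$ is constant and no $g_{ijk}$ is zero on an open set, then every $f_{ij}$ obeys (\ref{ode}) near a generic point. There is thus no elliptic system of this kind. This contrasts with natural Hamiltonians, where a symmetric cubic integral leads to the elliptic Calogero-Moser potential~\cite{Br}.

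2. The pseudoperiodic potentials of~\cite{AR} are the case $\mu=0$, $\psi(\theta)=1$ of Proposition~2. Up to gauge, our family has one more complex parameter. The value $\nu=0$ also gives the even potentials $(-1)^{n_x}(2n_x+1+bx)$, with $n_x=\lfloor x/\ell\rfloor$ and $b\neq0$, which are missing from the list in~\cite{AR}.

3. By (\ref{det}), $E_k/\kappa^{k-1}$ depends on $b_\pm$ only through $m/\kappa$. The additional parameter therefore changes the Lax matrix but not the algebra of Hamiltonians. It is the pseudoperiodic counterpart of the spectral parameter of~\cite{AFR1}. In this sense Proposition~1 says that the whole non-degenerate class (\ref{Lax}) contains no local dynamics other than that of Calogero and Fran\c{c}oise, with its rational limit and complex shifts.

4. We have not classified matrices with a vanishing diagonal or vanishing $3\times3$ minors. The potentials $\sinh\nu|x|$ and $\cosh\nu x$ are examples; their traces commute but are not independent. We have also not derived a dynamical Yang-Baxter equation for (\ref{r0}). Proposition~4 shows that any such equation must allow solutions with poles in the momenta.

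\begin{thebibliography}{99}
\bibitem{BV} O.~Babelon, C.-M.~Viallet, {\it Hamiltonian structures and Lax equations}, Phys. Lett. B 237 (1990) 411.
\bibitem{CH} R.~Camassa, D.~D.~Holm, {\it An integrable shallow water equation with peaked solitons}, Phys. Rev. Lett. 71 (1993) 1661.
\bibitem{CF} F.~Calogero, J.-P.~Fran\c{c}oise, {\it A completely integrable Hamiltonian system}, J. Math. Phys. 37 (1996) 2863.
\bibitem{BSS} R.~Beals, D.~H.~Sattinger, J.~Szmigielski, {\it Calogero-Fran\c{c}oise flows and periodic peakons}, Theor. Math. Phys. 133 (2002) 1631.
\bibitem{RSS} S.~Rayan, T.~Stanley, J.~Szmigielski, {\it The Calogero-Fran\c{c}oise integrable system: algebraic geometry, Higgs fields, and the inverse problem}, arXiv:1809.06513.
\bibitem{RB} O.~Ragnisco, M.~Bruschi, {\it Peakons, $r$-matrix and Toda lattice}, Physica A 228 (1996) 150, arXiv:solv-int/9509012.
\bibitem{AR} J.~Avan, G.~Rollet, {\it On Calogero-Fran\c{c}oise-type Lax matrices and their dynamical $r$-matrices}, arXiv:0905.1810.
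\bibitem{AFR1} J.~Avan, L.~Frappat, E.~Ragoucy, {\it A new integrable structure associated to the Camassa-Holm peakons}, arXiv:2309.08412.
\bibitem{AFR2} J.~Avan, L.~Frappat, E.~Ragoucy, {\it Quadratic Poisson brackets for the Camassa-Holm peakons}, arXiv:2512.11066.
\bibitem{Gh} \'E.~Ghys, {\it Groups acting on the circle}, Enseign. Math. 47 (2001) 329.
\bibitem{Br} H.~W.~Braden, {\it Rigidity, functional equations and the Calogero-Moser model}, arXiv:nlin/0005046.
\end{thebibliography}

\end{document}
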